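# Non-flat entire self-shrinking graphs, and singularities of graphical mean curvature flow with bounded slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** An entire graphical self-shrinker is a plane if it has codimension one or is Lagrangian. We show that this Bernstein theorem is false in general, even for graphs of bounded slope: there are infinitely many non-flat, real-analytic, Lipschitz self-shrinking graphs $\mathbb R^4\to\mathbb R^5$. We then construct smooth maps from a flat 4-torus to $\mathbb R^5$ whose mean curvature flow stays uniformly graphical, becomes singular at one point, and has arbitrarily many smooth graphical continuations.

## 1. Introduction

For $u:\mathbb R^n\to\mathbb R^m$, let $(a^{ij}(Du))$ be the inverse of $g_{ij}=\delta_{ij}+u_i\cdot u_j$. Mean curvature flow of graphs is the system
$$u_t=a^{ij}(Du)\,u_{ij}.\tag{1}$$
The graph of $u$ satisfies $H=-\frac\varepsilon2X^\perp$ exactly when
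$$a^{ij}(Du)\,u_{ij}=\tfrac\varepsilon2\,(x\cdot Du-u).\tag{2}$$
It is a *self-shrinker* if $\varepsilon=1$, minimal if $\varepsilon=0$, and a *self-expander* if $\varepsilon=-1$. The Bernstein problem for self-shrinkers asks whether every entire solution with $\varepsilon=1$ is linear.

### Previous results

The answer is yes in the following cases.

- **Codimension one.** This is due to Ecker–Huisken [EH1] under polynomial growth and to L. Wang [Wa] in general.
- **Lagrangian graphs.** This is due to Chau–Chen–Yuan [CCY]. Ding–Xin [DX] gave an integral proof and established the pseudo-Euclidean counterpart.
- **Arbitrary codimension, with extra hypotheses.** Ding–Wang [DW] assume that the normal bundle is flat, or that the singular values of $Du$ satisfy $\lambda_i\lambda_j\le1$ for $i\ne j$, or that $\sup\det g<9$. Ding–Xin–Yang [DXY] weakened the last condition to $\det g<9$.
- **Surfaces in $\mathbb R^4$,** under conditions on the Jacobian of $u$ (Zhou [Z]).

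For the flow, Lipschitz graphs of codimension one stay smooth for all time [EH1, EH2]. In higher codimension, long-time existence is known under restrictions on the singular values, such as the area-decreasing condition [MW, TW].

To our knowledge, no non-flat entire self-shrinking graph was known in any Euclidean space. Nor do we know of an earlier smooth solution of (1) that becomes singular while its gradient stays bounded.

### New results

**Theorem A.** *There are real-analytic, non-linear solutions $S_j:\mathbb R^4\to\mathbb R^5$, $j\in\mathbb N$, of (2) with $\varepsilon=1$, whose graphs are pairwise non-congruent. They satisfy*
$$|DS_j|\le\Lambda,\qquad |D^kS_j|\le C_{j,k}(1+|x|)^{1-k},$$
*where $\Lambda$ is an absolute constant. Hence the Bernstein theorem for self-shrinkers fails for all $n\ge4$ and $m\ge5$, even for bounded slope and bounded curvature.*

The last sentence follows by adding dummy variables and zero components. In particular, the Lagrangian hypothesis in the Euclidean theorem of [CCY, DX] cannot be dropped when $n\geq5$.

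Let $O=(0,0)$ denote the origin of space-time.

**Theorem B.** *Given $N$, for all large $j$ there are $N$ distinct smooth solutions $U_1,\dots,U_N$ of (1) on $(\mathbb R^4\times\mathbb R)\setminus\{O\}$ such that $|DU_k|\le\Lambda$, $\ U_k(\lambda x,\lambda^2t)=\lambda U_k(x,t)$ for $\lambda>0$, and*
$$U_k(x,t)=\sqrt{-t}\,S_j(x/\sqrt{-t})\qquad\text{for all }t<0\text{ and all }k.$$

The same behaviour occurs for closed submanifolds.

**Theorem C.** *Let $\mathbb T$ be a flat 4-torus and $N\ge1$. There are $T>0$ and continuous maps $u_1,\dots,u_N:\mathbb T\times[-T,T]\to\mathbb R^5$ with the following properties.*

1. *Each $u_k$ is a smooth solution of (1) away from the single point $O$, and $|Du_k|$ is bounded by an absolute constant.*
2. *The point $O$ is a Type I singularity: the second fundamental form satisfies $0<c\le |t|\max|A|^2\le C$ for $t\neq0$.*
3. *The maps $u_k(\cdot,t)$ coincide for $t\le0$ and are pairwise different for every $t>0$.*

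Thus the Cauchy problem for (1) with smooth periodic data has neither regularity nor uniqueness among uniformly Lipschitz graphs. This is a parabolic counterpart of the irregularity and non-uniqueness that Lawson–Osserman [LO] found for the minimal surface system.

We do not settle the Bernstein problem in the remaining cases, where $n,m\geq2$ and either $n\le3$ or $m\le4$.

### Sources of the method

We use a minimal cone of Lawson–Osserman type found by Xu–Yang–Zhang [XYZ]. Extending work of Ding–Yuan [DY], they showed that a smooth minimal graph oscillates around this cone. Lemma 2 reproves that fact. C.-K. Lee [L] constructed self-expanders in the same symmetry class.

The idea of turning such an oscillation into shrinkers and non-unique expanders comes from work of Angenent–Ilmanen–Velázquez on non-graphical hypersurfaces; see [I]. Closed hypersurface flows with prescribed conical singularities were constructed by Lee–Zhao [LZ]; see also [C] for their continuations. Our proofs use only standard ODE and linear PDE theory.

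## 2. Reduction to an ODE

Let $\pi:S^3\to S^2$ be the Hopf map $\pi(z_1,z_2)=(2z_1\bar z_2,|z_1|^2-|z_2|^2)$. Identify $\mathbb R^5$ with the trace-free symmetric $3\times3$ matrices and put
$$\eta=\sqrt{3/2}\,\big(\pi\pi^{T}-\tfrac13I\big):S^3\to S^4 .$$
Let $e_0,e_1,e_2$ be the orthonormal frame on $S^3$ given by multiplication by the quaternions $i,j,k$, with $e_0$ tangent to the Hopf fibres. Its integral curves are great circles.

The map $\pi$ doubles horizontal lengths. The Veronese map $p\mapsto\sqrt{3/2}(pp^T-I/3)$ multiplies the metric of $S^2$ by $3$, and its components are eigenfunctions with eigenvalue $6$. Hence
$$e_0\eta=0,\qquad e_a\eta\cdot e_b\eta=12\,\delta_{ab}\ \ (a,b=1,2),\qquad (e_1^2+e_2^2)\eta=-24\eta .$$

Let $u(r\omega)=f(r)\eta(\omega)$. In the frame $\partial_r,e_0,e_1,e_2$, the metric $g$ is diagonal with entries
$$1+f_r^2,\quad 1,\quad 1+12f^2/r^2,\quad 1+12f^2/r^2.$$
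Also $D^2u(e_a,e_a)=r^{-1}f_r\eta+r^{-2}f\,e_a^2\eta$. So the system (2) is equivalent to
$$\frac{f_{rr}}{1+f_r^2}+\frac{f_r}r+\frac{2rf_r-24f}{r^2+12f^2}=\frac\varepsilon2\,(rf_r-f).\tag{3}$$
Since $|Du|^2=f_r^2+24f^2/r^2$, a bound on $|f_r|$ bounds $|Du|$ when $f(0)=0$.

**Lemma 1.** *There is $r_0>0$ such that, for $|\varepsilon|\le1$, equation (3) has a solution $f=r^4h_\varepsilon(r)$ on $(0,r_0]$ with $h_\varepsilon(0)=1$ and $0<f/r<f_r\le1$. The map $\varepsilon\mapsto h_\varepsilon\in C^1[0,r_0]$ is continuous. The corresponding $u$ is a real-analytic solution of (2) in the whole ball $B_{r_0}$.*

*Proof.* Equation (3) can be written as
$$f_{rr}+\frac3rf_r-\frac{24}{r^2}f=\frac\varepsilon2(1+f_r^2)(rf_r-f)+\frac1r\,\Phi(f/r,f_r),$$
where $\Phi$ is analytic and vanishes to third order at $(0,0)$. Substituting $f=r^4h$ gives $h_{rr}+\frac{11}rh_r=\Gamma(r,h,rh_r,\varepsilon)$ with $\Gamma$ smooth. We therefore solve
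$$h(r)=1+\int_0^rs^{-11}\int_0^s\sigma^{11}\,\Gamma(\sigma,h,\sigma h_r,\varepsilon)\,d\sigma\,ds .$$
For small $r_0$, the right side is a contraction of the unit ball about $1$ in $C^1[0,r_0]$, uniformly in $\varepsilon$. The fixed point is continuous in $\varepsilon$, lies in $C^2[0,r_0]$, and has $h_r=O(r)$. The stated inequalities hold after decreasing $r_0$.

Since $|x|^4\eta(x/|x|)$ is a quartic polynomial, $u$ is $C^2$. It therefore solves (2) at the origin as well. It is smooth by Schauder theory and analytic by Morrey's theorem on analytic elliptic systems [M]. ∎

### Polar coordinates

Write the profile curve as $(r,f)=(R\cos\theta,R\sin\theta)$. Let $(\cos\alpha,\sin\alpha)$ be its unit tangent and $\sigma$ its arclength. Then (3) reads
$$\frac{d\alpha}{d\sigma}=-\Big(\frac1r+\frac{2r}{r^2+12f^2}\Big)\sin\alpha+\frac{24f}{r^2+12f^2}\cos\alpha+\frac\varepsilon2(r\sin\alpha-f\cos\alpha).\tag{4}$$
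The right side is the derivative, in the direction $(-\sin\alpha,\cos\alpha)$, of the logarithm of
$$r(r^2+12f^2)e^{-\varepsilon R^2/4}=R^3w(\theta)e^{-\varepsilon R^2/4},\qquad w(\theta)=\cos\theta\,(1+11\sin^2\theta).$$

Put $\beta=\alpha-\theta$, $\psi=\tan\beta$ and $b=w_\theta/w$. Then $dR/d\sigma=\cos\beta$ and $R\,d\theta/d\sigma=\sin\beta$. While $|\beta|<\pi/2$ we may use $R$ as the parameter. With a prime denoting $R\,d/dR$, equation (4) becomes
$$\theta'=\psi,\qquad \psi'=(1+\psi^2)\Big[\Big(\frac{\varepsilon R^2}2-4\Big)\psi+b(\theta)\Big].\tag{5}$$
Conversely, a solution of (5) with $0<\theta<\pi/2$ and $|\alpha|<\pi/2$ is the graph of a solution of (3).

We have $w_\theta=\sin\theta\,(21-33\sin^2\theta)$. So $b$ has exactly one zero $\theta_*$ in $(0,\pi/2)$, and
$$\sin^2\theta_*=\tfrac7{11},\qquad 0.9<\theta_*<1,\qquad b_\theta(\theta_*)=-\tfrac{21}4 .$$
The constant $(\theta_*,0)$ solves (5) for every $\varepsilon$. It is the minimal cone $f=\frac{\sqrt7}2r$. For $\varepsilon=0$, the linearization of (5) at this point has characteristic equation $\mu^2+4\mu+\frac{21}4=0$, so
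$$\mu=-2\pm\tfrac{\sqrt5}2\,i.\tag{6}$$
For the original Lawson–Osserman cone, built from $\pi$ alone, the roots are real. This is why we compose with the Veronese map.

Let $(\theta_\varepsilon,\psi_\varepsilon)$ be the solution of (5) that continues the one in Lemma 1.

## 3. The inner region

**Lemma 2** (cf. [XYZ]). *The solution $(\theta_0,\psi_0)$ exists for all $R>0$ and tends to $(\theta_*,0)$ as $R\to\infty$. Along it, $\alpha>0$ and $\sup\alpha<\pi/2$.*

*Proof.* For $\varepsilon=0$, (5) gives
$$(w(\theta)\cos\beta)'=4w\,\psi\sin\beta\ge0 .$$
This derivative is positive for small $R$, and $w\cos\beta\to1$ as $R\to0$. So from any positive radius onwards, the solution stays in a set $\{w\cos\beta\ge c\}$ with $c>1$. Since $w(0)=1$ and $w(\pi/2)=0$, this is a compact subset of $(0,\frac\pi2)\times(-\frac\pi2,\frac\pi2)$. The solution is therefore global.

By LaSalle's principle, its limit set is an invariant subset of $\{\psi=0\}$. The only such subset is $\{(\theta_*,0)\}$.

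By (4), $d\alpha/d\sigma>0$ when $\alpha=0$, and $d\alpha/d\sigma<0$ when $\alpha=\pi/2$. Hence $0<\alpha<\pi/2$ throughout. Finally, $\alpha\to0$ as $R\to0$ and $\alpha\to\theta_*$ as $R\to\infty$. ∎

Set $R_\varepsilon=5/\sqrt{|\varepsilon|}$.

**Lemma 3.** *For small $\varepsilon\ne0$ the solution exists on $(0,R_\varepsilon]$, and it is a graph there with slope bounded independently of $\varepsilon$. The point*
$$\xi(\varepsilon)=\big(\theta_\varepsilon(R_\varepsilon)-\theta_*,\ \psi_\varepsilon(R_\varepsilon)\big)$$
*is nonzero, depends continuously on $\varepsilon$, and tends to $0$ as $\varepsilon\to0$. Every open ray from the origin contains $\xi(\varepsilon)$ for values of $\varepsilon$ arbitrarily close to $0$, of either sign.*

*Proof.* By (6), there is a real-linear isomorphism $(\theta-\theta_*,\psi)\mapsto\zeta\in\mathbb C$ in which (5) satisfies
$$\big|\zeta'-(-2+\tfrac{\sqrt5}2i)\zeta\big|\le C_0\big(|\zeta|+|\varepsilon|R^2\big)|\zeta|\qquad\text{for }|\zeta|\le c_0 .$$
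Decrease $c_0$ so that $C_0c_0\le\frac12$, and so that $|\zeta|\le c_0$ implies $|\theta-\theta_*|+|\psi|\le\frac1{10}$. By ODE uniqueness, $\zeta$ never vanishes along our solutions.

By Lemma 2, choose $R_0$ with $|\zeta_0(R_0)|<c_0e^{-13C_0}$. By Lemma 1 and continuous dependence, for small $|\varepsilon|$ the solution exists on $(0,R_0]$ with uniformly bounded slope, and $|\zeta_\varepsilon(R_0)|<c_0e^{-13C_0}$.

Note that $\int_{R_0}^{R_\varepsilon}|\varepsilon|R^2\,dR/R<13$. Integrate the real and imaginary parts of $\zeta'/\zeta$. As long as $|\zeta|\le c_0$ and $R_0\le R\le R_\varepsilon$, this gives
$$|\zeta_\varepsilon(R)|\le e^{13C_0}|\zeta_\varepsilon(R_0)|\,\frac{R_0}R,\qquad 
\arg\zeta_\varepsilon(R)-\arg\zeta_\varepsilon(R_0)\ge\frac12\log\frac R{R_0}-13C_0 .$$
The first inequality keeps $|\zeta|<c_0$. So the solution reaches $R_\varepsilon$ with $|\alpha-\theta_*|\le\frac1{10}$, and $\xi(\varepsilon)\to0$.

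The second inequality shows that a continuous branch of $\varepsilon\mapsto\arg\zeta_\varepsilon(R_\varepsilon)$ tends to $+\infty$ as $\varepsilon\to0^\pm$. The last assertion follows from the intermediate value theorem. ∎

## 4. The outer region: proofs of Theorems A and B

Dilate the profile curve by $\sqrt{|\varepsilon|}$. It then solves (3) and (5) with $\varepsilon$ replaced by its sign, and
$$f(r)\sim|\varepsilon|^{-3/2}r^4\quad\text{as }r\to0.\tag{7}$$
We keep $\varepsilon$ as a label for the solution. The radius $R_\varepsilon$ becomes $5$.

Put $\phi=\theta-\theta_*$ and $z=R^2\psi$. Then
$$\phi'=\frac z{R^2},\qquad z'=2z+(1+\psi^2)R^2\Big[\Big(\pm\frac12-\frac4{R^2}\Big)z+b\Big],\tag{8}$$
where $\pm$ is the sign of $\varepsilon$. In particular,
$$|z|\le Z\text{ on }[R_1,R_2]\quad\Longrightarrow\quad|\phi(R_2)-\phi(R_1)|\le\frac{Z}{2R_1^2}.\tag{9}$$

Fix $\delta\in(0,\frac1{10})$ such that $|b|\le6|\phi|$ whenever $|\phi|\le\delta$. By Lemma 3, there is $\varepsilon_0>0$ such that
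$$0<Z_\varepsilon:=\max\{|z(5)|,\,40|\phi(5)|\}<\delta\qquad\text{for }0<|\varepsilon|<\varepsilon_0,$$
and $Z_\varepsilon\to0$ as $\varepsilon\to0$. As long as $|z|\le\delta$, (9) gives $|\phi|\le\delta/20$. The solution then continues to exist and is a graph with $|\alpha-\theta_*|\le\frac1{10}$.

Call $R\ge5$ a *record* if
$$Z_\varepsilon\le|z(R)|=\max_{[5,R]}|z|\le\delta .$$

**Lemma 4.** *At a record, $|z|'\ge2|z|$ if $\varepsilon>0$, and $|z|'<0$ if $\varepsilon<0$.*

*Proof.* Let $Z=|z(R)|$. By (9), $|\phi(R)|\le Z/40+Z/50\le Z/20$, so $|b|\le0.3Z$.

If $\varepsilon>0$, then $\frac12-\frac4{R^2}\ge0.34$, so the bracket in (8) has the sign of $z$. If $\varepsilon<0$, then (8) gives $|z|'\le2Z-0.2R^2Z<0$. ∎

### Shrinkers

Let $I_\pm$ be the set of $\varepsilon\in(0,\varepsilon_0)$ for which $|z|$ reaches $\delta$ at some $R>5$, with $z=\pm\delta$ at the first such radius. That radius is a record, so the crossing is transversal. Hence $I_+$ and $I_-$ are disjoint open sets.

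By Lemma 4, once a record occurs, all later radii are records until $|z|$ reaches $\delta$. It does reach $\delta$, because $|z|$ grows at least like $R^2$. The sign of $z$ does not change during this growth.

By Lemma 3, there are arbitrarily small $\varepsilon>0$ with $\phi(5)=0$ and $z(5)>0$. For these, $R=5$ is a record, so $\varepsilon\in I_+$. In the same way, $I_-$ contains arbitrarily small $\varepsilon$. Since every interval $(0,\varepsilon')$ is connected, there is a sequence
$$\varepsilon_j\downarrow0,\qquad\varepsilon_j\notin I_+\cup I_- .$$

The solution labelled $\varepsilon_j$ has no record. So it exists for all $R$, with $|z|<Z_{\varepsilon_j}$ on $[5,\infty)$. By (9), $\theta$ has a limit $\Theta_j$ as $R\to\infty$, and
$$|\Theta_j-\theta_*|\le Z_{\varepsilon_j}/20\to0.\tag{10}$$
In particular $r=R\cos\theta\to\infty$, so the graph is entire.

We have obtained entire analytic self-shrinkers $S_j=f_j\eta$ with uniformly bounded gradients. By (7), they are not linear.

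### Expanders

Let $-\varepsilon_0<\varepsilon<0$. Then $|z|\le Z_\varepsilon$ for all $R\ge5$. Otherwise, the first radius at which $|z|$ takes a given value slightly above $Z_\varepsilon$ would be a record with $|z|'\ge0$, contrary to Lemma 4.

So each such $\varepsilon$ gives an entire self-expander, again with uniformly bounded gradient. By (7), different values of $\varepsilon$ give different expanders. By (9), $\theta(R)$ converges uniformly in $\varepsilon$ as $R\to\infty$. Its limit $\Theta(\varepsilon)$ is therefore continuous in $\varepsilon$.

If $z(5)=0$, then $Z_\varepsilon=40|\phi(5)|$, and (9) gives
$$|\Theta(\varepsilon)-\theta_*-\phi(5)|\le\tfrac45|\phi(5)| .$$
Thus $\Theta(\varepsilon)-\theta_*$ has the sign of $\phi(5)$. By Lemma 3, both signs occur for $\varepsilon$ arbitrarily close to $0$.

Choose $N+1$ increasing values of $\varepsilon$ at which these signs alternate. By the intermediate value theorem, $\Theta$ takes every value sufficiently close to $\theta_*$ at least $N$ times. By (10), for large $j$ there are $N$ distinct expanders $E_1,\dots,E_N$ with limiting angle $\Theta_j$.

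### Proof of Theorem B

Let $c=\tan\Theta_j$ and define
$$U_k(x,t)=\begin{cases}\sqrt{-t}\,S_j(x/\sqrt{-t}),&t<0,\\ c\,|x|\,\eta(x/|x|),&t=0,\\ \sqrt t\,E_k(x/\sqrt t),&t>0.\end{cases}$$
This map has the stated homogeneity and gradient bound, and it solves (1) for $t\neq0$. It remains to prove smoothness across $t=0$ for $x\ne0$.

Since $z$ is bounded, the profiles of $S_j$ and $E_k$ satisfy $f/r=c+O(r^{-2})$ and $f_r=c+O(r^{-2})$. So $rf_r-f=O(1/r)$, and (3) gives $f_{rr}=O(1/r)$. Therefore $U_k$ and $DU_k$ are continuous on $\{x\ne0\}$, and
$$|\partial_tU_k|+|D^2U_k|\le C/|x|\qquad\text{for }t\ne0 .$$
Thus $U_k\in W^{2,1}_{\infty,\mathrm{loc}}(\{x\neq0\})$, and $DU_k$ is locally Hölder continuous there. Each component of $U_k$ is then a strong solution of a linear uniformly parabolic equation with Hölder coefficients. Schauder theory and bootstrapping show that $U_k$ is smooth away from $O$. ∎

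### Proof of Theorem A

Smoothness and homogeneity give
$$|\partial_t^lD^iU_k|\le C_{i,l}\,(|x|^2+|t|)^{(1-i-2l)/2}.\tag{11}$$
Taking $t=-1$ gives the derivative estimates for $S_j$, after discarding finitely many $j$.

Dilated by $\varepsilon_j^{-1/2}$, the graphs of $S_j$ converge in $C^2$ over a fixed annulus to the non-flat minimal graph of Lemma 1. So the finite numbers $\sup|A_{S_j}|$ tend to infinity. A subsequence is therefore pairwise non-congruent. ∎

## 5. Closed flows: proof of Theorem C

Fix $S=S_j$ and $U_1,\dots,U_N$ as in Theorem B. We cut these flows off and remove the resulting error by a correction that vanishes to high order at $O$.

### 5.1 Set-up

After scaling, $\mathbb T$ contains the Euclidean ball $B_5$. Choose $\varrho\in C^\infty(\mathbb T)$ equal to $|x|^2$ on $B_4$ and positive elsewhere. Then $|D\varrho|^2\le C\varrho$. Put
$$d=(\varrho+|t|)^{1/2},\qquad Q=(\mathbb T\times[-1,1])\setminus\{O\},\qquad Q^-=Q\cap\{t\le0\}.$$

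We use scale-invariant weighted Hölder spaces $\mathcal C^i_K(Q)$, for $i=0,2$. For $p=(x_0,t_0)\in Q$, take the parabolic $C^{i,1/2}$ norm of
$$(x,t)\mapsto d(p)^{-K}\,v\big(x_0+d(p)x,\ t_0+d(p)^2t\big)$$
on a fixed small cylinder about $(0,0)$, intersected with the rescaled domain. The norm of $v$ is the supremum of these over $p$. The spaces on $Q^-$ are defined in the same way.

Write $\mathcal N(u)=u_t-a^{ij}(Du)u_{ij}$. Let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_2$. The function $e=\mathcal N(\chi U_k)|_{t=0}$ is smooth and vanishes on $B_2$. It does not depend on $k$, since it can be computed from $t\le0$. Set
$$\bar U_k=\chi U_k-te,\qquad \mathcal E_k=\mathcal N(\bar U_k).$$
Then $\mathcal E_k$ is smooth, and it vanishes both for $x\in B_2$ and for $t=0$.

The linearization of $\mathcal N$ at $\bar U_k$ is
$$P_kv=v_t-a^{ij}v_{ij}-B^iv_i,\qquad a^{ij}=a^{ij}(D\bar U_k),$$
where the $B^i$ are matrices with $|B^i|\le C/d$. The operators $P_k$ coincide on $Q^-$.

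By (11), the rescaled coefficients are uniformly bounded in $C^\infty$ on the cylinders above. The principal part is scalar and uniformly parabolic. So the usual local Schauder and $L^p$ estimates [LSU] hold on these cylinders with uniform constants.

**Proposition 5.** *There are $K\ge3$, $T_0\in(0,1)$ and bounded linear operators $G_k:\mathcal C^0_{K-2}(Q)\to\mathcal C^2_K(Q)$ such that:*

1. *$P_kG_kF=F$ for $t\ge-T_0$;*
2. *$(G_kF)|_{Q^-}$ depends only on $F|_{Q^-}$, and not on $k$.*

### 5.2 Two tools

**The Jacobi operator.** Let $\Sigma$ be the graph of $S$. Let $\mathcal A$ be the linearization at $S$ of
$$\mathcal S(u)=a^{ij}(Du)u_{ij}-\tfrac12(y\cdot Du-u),\qquad y\in\mathbb R^4 .$$
On any graph, $(0,\mathcal S(u))^\perp=H+\frac12X^\perp$, and this vanishes on $\Sigma$. Hence the bundle isomorphism $v\mapsto(0,v)^\perp$ conjugates $\mathcal A$ to the Jacobi operator of the shrinker (see [ALW]):
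$$L=\Delta^\perp-\tfrac12\nabla^\perp_{X^T}+\langle\,\cdot\,,A_{ij}\rangle A_{ij}+\tfrac12 .$$
Since $DS$ is bounded, $|v|$ and $|(0,v)^\perp|$ are comparable. We identify $v$ with $(0,v)^\perp$ and write $\|\cdot\|$ for the norm of $L^2(\Sigma,e^{-|X|^2/4})$.

Since $|A|$ is bounded, $L$ is self-adjoint and bounded above on this space. Integrating $(\Delta-\frac12\nabla_{X^T})|X|^2=8-|X|^2$ against $|V|^2e^{-|X|^2/4}$ gives
$$\big\||X|V\big\|^2\le16\|V\|^2+16\|\nabla^\perp V\|^2 .$$
With Rellich's theorem, this shows that $L$ has compact resolvent. So there is an orthonormal basis $\{V_l\}$ with $LV_l=-\mu_lV_l$ and $\mu_l\to\infty$.

**A barrier.** By ellipticity and Young's inequality, there is $C_1>0$ such that, for all $k$ and $v$,
$$\mathcal H|v|^2\le d^2|P_kv|^2,\qquad\text{where }\ \mathcal H=\partial_t-a^{ij}\partial_{ij}-C_1d^{-2}.\tag{12}$$
Fix $K\ge C_1+3$ such that $\kappa=(K-1)/2$ is not one of the $\mu_l$.

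For $M\ge1$, put
$$q=\varrho+Mt,\qquad\Omega=Q\cap\{\varrho+2Mt>0\}.$$
On $\Omega$ we have $\varrho\le2q$ and $d^2/4\le q\le Md^2$. Hence, for $\nu\geq1$,
$$\mathcal Hq^\nu\ge(\nu M-C_2\nu^2-C_1M)\,q^{\nu-1},$$
with $C_2$ independent of $\nu$ and $M$. Taking $M=C_2K^2+1$ gives
$$\mathcal Hq^\nu\ge q^{\nu-1}\quad\text{on }\Omega,\qquad\text{for }\nu=K-1\text{ and }\nu=K.\tag{13}$$

### 5.3 Proof of Proposition 5

**Step 1: a rough bound.** Let $F\in Y:=\mathcal C^0_{K-2}(Q^-)$, normalized so that $|F|\le d^{K-2}$. Solve
$$Pv=F\quad\text{on }\mathbb T\times[-1,0),\qquad v(\cdot,-1)=0 .$$
Since $d^2\ge|t|$, we have $\mathcal H|t|^{-C_1-1}\ge1$. By (12) and the maximum principle, $|v|^2\le C|t|^{-C_1-1}$. The $L^p$ estimates on cylinders of size comparable to $\sqrt{|t|}$ then give
$$|v|+|Dv|\le C|t|^{-C}.\tag{14}$$

**Step 2: finitely many obstructions.** Let $\chi_1\in C_c^\infty(B_2)$ equal $1$ on $B_1$. In the variables $y=x/\sqrt{-t}$ and $s=-\log(-t)$, put
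$$\hat v=e^{s/2}\chi_1v,\qquad\hat F=e^{-s/2}\big(\chi_1F+[P,\chi_1]v\big).$$
Then $\hat v_s=\mathcal A\hat v+\hat F$ and $\hat v|_{s=0}=0$.

The first term of $\hat F$ is bounded by $Ce^{-\kappa s}(1+|y|)^{K-2}$. The second is supported in $\{|y|\ge e^{s/2}\}$ and is bounded by $Ce^{Cs}$, by (14). The Gaussian weight therefore gives
$$\|\hat F(s)\|\le Ce^{-\kappa s}.\tag{15}$$
This estimate uses only the bound $|F|\le d^{K-2}$, and not the Hölder norm of $F$.

Each $\hat v(\cdot,s)$ has compact support, so
$$\langle\hat v(s),V_l\rangle=\int_0^se^{-\mu_l(s-\sigma)}\langle\hat F(\sigma),V_l\rangle\,d\sigma .$$
By (15), the projection of $\hat v(s)$ onto the modes with $\mu_l>\kappa$ has norm at most $Ce^{-\kappa s}$. For the finitely many $l$ with $\mu_l<\kappa$, define
$$\ell_l(F)=\int_0^\infty e^{\mu_l\sigma}\langle\hat F(\sigma),V_l\rangle\,d\sigma .$$
These functionals form a bounded linear map $\ell:Y\to\mathbb R^J$. If $\ell(F)=0$, we may replace $\int_0^s$ by $-\int_s^\infty$ for these modes. We then obtain
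$$\|\hat v(s)\|\le Ce^{-\kappa s}.\tag{16}$$

**Step 3: the estimate on $Q^-$.** Suppose $\ell(F)=0$. For large $s$, (16) and interior estimates give $|\hat v|\le Ce^{-\kappa s}$ on $\{|y|^2\le2M\}$. Together with (14) for bounded $s$, this yields
$$|v|\le C|t|^{K/2}\qquad\text{on }\{\varrho\le2M|t|,\ t<0\}.$$
So $|v|^2\le Cq^K$ on the parabolic boundary of $\Omega\cap\{t<0\}$. Also $d^2|F|^2\le(4q)^{K-1}$ on $\Omega$. By (12), (13) and the maximum principle, $|v|^2\le Cq^K$ throughout $\Omega\cap\{t<0\}$. Here the principle is applied on $\{t\le t_1\}$ for each $t_1<0$, where $d^{-2}$ is bounded.

Thus $|v|\le Cd^K$ for all $t<0$. By the scaled Schauder estimates, $v$ extends to $Q^-$ and
$$\|v\|_{\mathcal C^2_K(Q^-)}\le C\|F\|_Y.\tag{17}$$

**Step 4: removing the obstructions at earlier times.** Let $Y_0\subset Y$ consist of the functions that vanish for all $t$ sufficiently close to $0$. We claim that $\ell(Y_0)=\ell(Y)$.

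Given $F\in Y$, multiply it by a cutoff in $t$, with values in $[0,1]$, to get $F^\tau\in Y_0$ with $F^\tau=F$ for $t\le-\tau$. The corresponding solutions agree for $t\le-\tau$. So $\widehat{F^\tau}=\hat F$ for $s\le-\log\tau$. Moreover, (15) holds uniformly in $\tau$. Hence $\ell(F^\tau)\to\ell(F)$ as $\tau\to0$. The subspace $\ell(Y_0)\subset\mathbb R^J$ is closed, which proves the claim.

Choose a linear map $\iota:\ell(Y)\to Y_0$ with $\ell\iota=\mathrm{id}$. Its range is finite-dimensional, so there is $T_0\in(0,1)$ such that every function in its range vanishes for $t\ge-T_0$.

For $F\in\mathcal C^0_{K-2}(Q)$, define $G_kF$ on $Q^-$ to be the solution of Step 1 with right side $(1-\iota\ell)(F|_{Q^-})$. This right side lies in $\ker\ell$, so (17) applies. This gives property 2, and property 1 for $t\le0$.

**Step 5: positive times.** Let $F$ have norm at most $1$, and put $v_0=(G_kF)(\cdot,0)$. Since $K\ge3$, (17) shows that $v_0\in C^{2,1/2}(\mathbb T)$, and that its scale-invariant norm on $B_r$ is at most $Cr^K$.

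For $\tau>0$, solve $P_kv^\tau=F$ on $\mathbb T\times[\tau,1]$ with $v^\tau(\cdot,\tau)=v_0$. By (12) and (13), $|v^\tau|^2\le Cq^K$ uniformly in $\tau$. The scaled Schauder estimates, up to the initial time, bound $v^\tau$ uniformly in $\mathcal C^2_K$. As $\tau\to0$, a subsequence converges to a solution in $\mathcal C^2_K(Q\cap\{t\ge0\})$ with initial value $v_0$.

This solution is unique in that space. Indeed, the difference $v$ of two such solutions satisfies $|v|^2/q^{K-1}\to0$ uniformly as $t\downarrow0$. Then (12) and (13), with $\nu=K-1$, force $v=0$.

The solution therefore depends linearly on $F$, and we use it to define $G_kF$ for $t\ge0$. Across $t=0$, the spatial derivatives match by construction and the time derivatives match by the equation. So $G_k$ is bounded into $\mathcal C^2_K(Q)$. ∎

### 5.4 The nonlinear problem

Write $\mathcal N(\bar U_k+v)=\mathcal E_k+P_kv+\mathcal R_k(v)$. By Taylor's formula, the remainder has the form
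$$\mathcal R_k(v)=\Phi_1*Dv*D^2v+\Phi_2*Dv*Dv*D^2\bar U_k ,$$
where $*$ denotes a contraction and $\Phi_1,\Phi_2$ are smooth functions of $(D\bar U_k,Dv)$. For $v\in\mathcal C^2_K$, both terms have weight $2K-3\ge K-2$. Hence, on the unit ball of $\mathcal C^2_K(Q)$,
$$\|\mathcal R_k(v)-\mathcal R_k(\tilde v)\|_{\mathcal C^0_{K-2}}\le C\big(\|v\|_{\mathcal C^2_K}+\|\tilde v\|_{\mathcal C^2_K}\big)\|v-\tilde v\|_{\mathcal C^2_K}.$$

Let $\vartheta\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$, and put $\mathcal E_k^T=\vartheta(t/T)\,\mathcal E_k$. Since $\mathcal E_k$ vanishes at $t=0$, the functions $\mathcal E_k^T$ are $O(T)$ and uniformly Lipschitz. They also vanish for $x\in B_2$. By interpolation, $\|\mathcal E_k^T\|_{\mathcal C^0_{K-2}}\to0$ as $T\to0$.

So, for small $T<T_0/2$, each map
$$v\mapsto-G_k\big(\mathcal E_k^T+\mathcal R_k(v)\big)$$
is a contraction of a small ball in $\mathcal C^2_K(Q)$. Let $v_k$ be its fixed point. Put $u_k=\bar U_k+v_k$, with $u_k(O)=0$.

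By property 1 of Proposition 5, $\mathcal N(u_k)=0$ on $Q\cap\{|t|\le2T\}$. By interior regularity, $u_k$ is smooth on $Q\cap\{|t|\le T\}$.

We have $|DU_k|\le\Lambda$ and $U_k(0,t)=0$, while $T|De|$ and $|Dv_k|$ are as small as we wish. So $|Du_k|$ is bounded by an absolute constant for $|t|\le T$.

By property 2, the Picard iterates starting from $0$ agree on $Q^-$ for all $k$. Hence $u_1=\dots=u_N$ for $t\le0$.

Finally, $|D^2u_k|\le C/d$, and on $B_2$ we have $|D^i(u_k-U_k)|\le Cd^{K-i}$ for $i\le2$. Therefore, in $C^2_{\rm loc}(\mathbb R^4)$,
$$|t|^{-1/2}u_k\big(\sqrt{|t|}\,y,t\big)\longrightarrow\begin{cases}S(y)&\text{as }t\uparrow0,\\E_k(y)&\text{as }t\downarrow0.\end{cases}$$
The graphs of $S$ and $E_k$ are not flat, and the $E_k$ are distinct. Restricting to a shorter time interval gives assertions 2 and 3 of Theorem C. ∎
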